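\documentclass[11pt,envcountsect,envcountsame]{llncs}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{The geometry of automatic structures of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine which finite graphs can occur together in a tree automatic
structure of bounded degree. A class of finite graphs embeds into such a
structure if and only if its members can be built from single edges by
repeatedly taking subgraphs of strong products, with a uniform bound on
the degree. The linear version of this process defines twin-width, and
every string automatic structure of bounded degree has finite twin-width.
In particular, all automatic and Cayley automatic groups have finite
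twin-width. As a consequence, no tree automatic graph of bounded degree
contains all finite cubic graphs, and some finitely generated group
embeds coarsely into no such graph. We also settle two problems of Kuske
and Lohrey: we separate tree from string automatic structures of bounded
degree unconditionally, and we determine the complexity of their
$\Sigma_n$-theories for all $n\ge3$.
\end{abstract}

\section{Introduction}

A structure is \emph{string automatic} if its elements can be named by
the words of a regular language so that synchronous finite automata
recognize its relations~\cite{KN}. Using finite trees as names gives the
\emph{tree automatic} structures~\cite{Blu}. Two questions drive the
subject: how hard is it to evaluate formulas in these structures, and
which structures are automatic in the first place?

For structures of \emph{bounded degree}, such as configuration graphs of
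Turing machines and Cayley graphs of automatic groups~\cite{Eps}, the
first question is well understood. Improving on~\cite{Loh}, Kuske and
Lohrey~\cite{KL} placed their first-order theories in {\sf 2EXPSPACE}
for strings and in {\sf 3EXPTIME} for trees, and proved matching lower
bounds. Much less is known about the second question. The standard
proofs of non-automaticity~\cite{KNRS,Del,CL} exploit fast growth of
generated substructures or rich families of definable sets, and
structures of bounded degree have neither.

The lack of tools is most visible for \emph{Cayley automatic} groups,
the finitely generated groups whose labeled Cayley graph is string
automatic~\cite{KKM}. Their word problem is solvable in quadratic time,
and to our knowledge all previous non-examples rest on the complexity of
the word problem. Berdinsky, Elder, and Taback~\cite{BET} point out that
being Cayley automatic has, a priori, no geometric consequences.
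Likewise, \cite{KL} separates tree from string automatic structures of
bounded degree only under the assumption
$\mathsf{2EXPSPACE}\ne\mathsf{3EXPTIME}$.

We show that automaticity does restrict the geometry of a structure. For
tree automata we identify the restriction on finite subgraphs exactly,
by a graph parameter that we call \emph{product width}. These are the
main results:
\begin{itemize}
\item A class of finite graphs embeds into a tree automatic graph of
  bounded degree if and only if it has bounded product width
  (Theorem~\ref{T-main}). This includes all classes of bounded degree
  and bounded twin-width.
\item Every string automatic structure of bounded degree has finite
  twin-width (Theorem~\ref{T-string}). The same holds for every finitely
  generated group that embeds coarsely into a Cayley automatic group.
\item Product width is unbounded on cubic graphs, and some finitely
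  generated group embeds coarsely into no tree automatic graph of
  bounded degree (Theorems~\ref{T-cubic} and~\ref{T-group}).
\item Some tree automatic structure of bounded degree is not even
  elementarily equivalent to a string automatic one
  (Theorem~\ref{T-sep}).
\item For every $n$, the $\Sigma_n$-theory of a string (tree) automatic
  structure of bounded degree is in {\sf EXPSPACE} ({\sf 2EXPTIME}).
  This is optimal for $n\ge2$ (Theorem~\ref{T-sigma}).
\end{itemize}
The last two results answer questions from~\cite{KL}. We also refute the
locality conjecture stated there and prove a corrected version.

Twin-width is due to Bonnet, Kim, Thomass\'e, and
Watrigant~\cite{TW1}, and it is known to be unbounded on cubic
graphs~\cite{TW2}. Bonnet, Geniet, Tessera, and Thomass\'e~\cite{TW7}
built a group of infinite twin-width by combining a counting argument
with Osajda's embedding theorem~\cite{Osa}. We follow their strategy,
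but product width needs a different count. The exchange argument in
Lemma~\ref{L-cut} is of the kind used for finite-valued
transducers~\cite{Web,Sei}.

Our results have two limits. For strings, we do not know whether finite
twin-width is the only restriction on finite subgraphs. Moreover, we do
not show that the group in Theorem~\ref{T-group} has an easy word
problem.

\section{Preliminaries}

Logarithms are to base $2$ unless indicated otherwise. Put
$\exp(0,x)=x$ and $\exp(k+1,x)=2^{\exp(k,x)}$.

\subsection{Automatic structures}

Trees are finite, binary, and labeled over a finite alphabet. Strings
are trees with a single branch. The \emph{convolution}
$t_1\otimes\cdots\otimes t_m$ superimposes the trees $t_i$ and fills
missing labels with the symbol~$\$$. A relation on trees is
\emph{regular} if a tree automaton accepts its set of convolutions. A
relational structure is \emph{tree automatic} if it is isomorphic to one
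whose universe and relations are regular. It is \emph{string automatic}
if strings suffice. Allowing several names for one element does not
enlarge these classes~\cite{KN,CL}. In such a structure, every
first-order definable relation is regular~\cite{KN,Blu}.

Two distinct elements are adjacent in the \emph{Gaifman graph} if they
occur together in a tuple of some relation. Degree, distance, and width
of a structure refer to this graph. It is first-order definable, and
hence automatic whenever the structure is. We therefore state the
geometric results for graphs.

\subsection{Twin-width and product width}

Graphs are simple, undirected, and nonempty. We write $x\simeq y$ if $x$
and $y$ are equal or adjacent. A \emph{morphism} is a map that preserves
$\simeq$. An \emph{embedding} is an injective morphism, so its image
need not be an induced subgraph. The \emph{strong product}
$U\boxtimes V$ consists of all pairs $(u,v)$, where $(u,v)\simeq(u',v')$
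if and only if $u\simeq u'$ and $v\simeq v'$. The complete graph on $c$
vertices is $K_c$.

A partition of the vertices of $X$ has a \emph{quotient graph}, in which
two distinct parts are adjacent if some edge joins them. The pair is
\emph{red} if, in addition, the two parts are not completely joined. A
finite graph has \emph{twin-width} at most $d$ if one can pass from the
partition into singletons to the partition with one part, merging two
parts at a time, so that no part ever belongs to more than $d$ red
pairs~\cite{TW1}.

\begin{definition}
For $D\ge1$, let $\mcP_D$ be the least class of finite graphs such that:
\begin{enumerate}[(i)]
\item Every graph with at most two vertices belongs to $\mcP_D$.
\item If $U,V\in\mcP_D$, and $X$ has degree at most $D$ and embeds into
  $U\boxtimes V$, then $X\in\mcP_D$.
\end{enumerate}
The \emph{product width} of $X$ is the least $D$ with $X\in\mcP_D$.
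\end{definition}

Clearly $\mcP_D\subseteq\mcP_{D+1}$. By induction on $c$, we have
$K_c\in\mcP_D$ for $c\le D+1$. For an infinite graph, both widths are
defined as the supremum over its finite induced subgraphs.

\begin{lemma}\label{L-tww}
Let $X$ be a finite graph.
\begin{enumerate}[(a)]
\item Let $\Pi_0,\dots,\Pi_m$ be partitions whose quotient graphs have
  degree at most $d$. Suppose that $\Pi_0$ consists of singletons, that
  $\Pi_m$ has one part, and that each part of $\Pi_{i+1}$ is a union of
  at most $\sigma$ parts of $\Pi_i$. Then $X$ has twin-width less than
  $\sigma(d+1)$.
\item If $X$ has degree at most $\Delta\ge1$ and twin-width at most $d$,
  then $X\in\mcP_{d+\Delta}$. Moreover, rule (ii) is needed only with
  $V=K_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pass from $\Pi_i$ to $\Pi_{i+1}$ by single merges. At every
intermediate stage, each part of $\Pi_{i+1}$ contains at most $\sigma$
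parts. Hence the quotient graph has degree less than $\sigma(d+1)$.

For (b), note that a part is completely joined to at most $\Delta$ other
parts. So all quotient graphs along a merging sequence of width $d$ have
degree at most $d+\Delta$. Each of them embeds into the strong product
of the next one with $K_2$.\qed
\end{proof}

A derivation that uses only $V=K_2$ yields partitions as in (a) with
$\sigma=2$. Thus, for bounded degree, twin-width is the linear version
of product width.

A map between graphs is \emph{$c$-tame} if its fibers have at most $c$
elements and it sends adjacent vertices to vertices at distance at most
$c$. It is \emph{tame} if this holds for some $c$. Quasi-isometries and
coarse embeddings between connected graphs of bounded degree are tame.
So are inclusions of finitely generated subgroups, and so are
compositions of tame maps.

\begin{lemma}\label{L-tame}
Let $Y$ be a string (tree) automatic graph of bounded degree and let
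$c\ge1$. There is a string (tree) automatic graph of bounded degree into
which every graph with a $c$-tame map to $Y$ embeds.
\end{lemma}

\begin{proof}
Let $Y^{(c)}$ join all vertices at distance at most $c$ in $Y$. This
relation is first-order definable, and $Y^{(c)}\boxtimes K_c$ is the
required graph.\qed
\end{proof}

\section{Upper bounds}

Let $Y$ be a tree automatic graph of degree $\delta$ over the alphabet
$\Gamma$, and put $\sigma=|\Gamma|+1$. Fix a nondeterministic tree
automaton with state set $Q$ that accepts exactly the trees obtained
from some $t\otimes t'$ with $t\simeq t'$ by adding nodes labeled
$(\$,\$)$. Put $d=|Q|(\delta+1)$.

Let $X$ be a finite subgraph of $Y$. Choose a complete binary tree $T$
that contains the domains of all vertices of $X$, and view these
vertices as maps $T\to\Gamma\cup\{\$\}$. For a node $z\in T$, let $t|_z$
be the subtree of $t$ rooted at $z$. Let $X_z$ be the quotient of $X$ in
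which $t$ and $t'$ are identified if $t|_z=t'|_z$. We identify its
vertices with these subtrees.

\begin{lemma}\label{L-cut}
Every graph $X_z$ has degree at most $d$.
\end{lemma}

\begin{proof}
Fix a vertex $s$ of $X_z$. For each neighbor $s'$, choose an edge
$(t,t')$ of $X$ with $t|_z=s$ and $t'|_z=s'$, together with an accepting
run on this pair. Group the neighbors according to the state of this run
at $z$.

Consider one group and fix a member $s'$ with its edge $(t,t')$. For any
member $s''$ of the group, let $t'[s'']$ result from $t'$ by putting
$s''$ at $z$. Combine the run for $s'$ outside the subtree at $z$ with
the run for $s''$ inside it. This gives an accepting run on the pair
$(t,t'[s''])$. So the trees $t'[s'']$ are pairwise distinct vertices of
$Y$, all equal or adjacent to $t$. Hence the group has at most
$\delta+1$ members.\qed
\end{proof}

\begin{theorem}\label{T-tree}
Every tree automatic graph of bounded degree has finite product width.
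\end{theorem}

\begin{proof}
Put $D=\sigma(d+1)^2$. We show $X_z\in\mcP_D$ by induction from the
leaves of $T$. At a leaf, $X_z$ embeds into $K_\sigma$. Let $z$ have
children $z0$ and $z1$. By Lemma~\ref{L-cut}, the graph
$X_{z0}\boxtimes X_{z1}$ has degree less than $(d+1)^2$, so it belongs
to $\mcP_D$. A subtree is determined by its root label and its two
immediate subtrees. Hence $X_z$ embeds into
$K_\sigma\boxtimes(X_{z0}\boxtimes X_{z1})$, and $X_z\in\mcP_D$ by
Lemma~\ref{L-cut}. At the root we have $X_z=X$.\qed
\end{proof}

\begin{theorem}\label{T-string}
Every string automatic graph of bounded degree has finite twin-width.
\end{theorem}

\begin{proof}
Pad the vertices of a finite subgraph $X$ to a common length $m$. Let
$\Pi_i$ identify two words if they agree after their first $i$ letters.
The proof of Lemma~\ref{L-cut}, with a single branch in place of $T$,
bounds the degree of every quotient graph by $d$. Each part of
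$\Pi_{i+1}$ is a union of at most $\sigma$ parts of $\Pi_i$. By
Lemma~\ref{L-tww}(a), $X$ has twin-width less than $\sigma(d+1)$.\qed
\end{proof}

Together with Lemma~\ref{L-tame}, this gives a geometric consequence of
being Cayley automatic.

\begin{corollary}
A finitely generated group that admits a tame map into a Cayley
automatic group has finite twin-width. This applies to all automatic and
Cayley automatic groups and to their finitely generated subgroups.
\end{corollary}

\section{A universal tree automatic graph}

We now prove the converse of Theorem~\ref{T-tree}. A vertex of
$X\subseteq U\boxtimes V$ will be named by a tree that contains many
copies of the names of its two coordinates. These copies allow a fixed
automaton to look up the next move in a table stored in the same tree.

Fix $D\ge1$ and let $P=\{0,\dots,D\}$. A \emph{table} is a map
$\tau:P\to P\times P$. We define three kinds of trees by simultaneous
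induction.
\begin{itemize}
\item A single node labeled $(\beta,\chi,\mu)$ is a \emph{device}. Here
  $\beta\in\{0,1\}$, $\chi:\{0,1\}\to\{0,1\}$, and
  $\mu:\{0,1\}\times P\to\{0,1\}$.
\item A \emph{test} has a root labeled $(e,\tau)$, where $e\in\{0,1\}$
  and $\tau$ is a table, and two devices as its immediate subtrees.
\item A \emph{list} is either a test, or has a root labeled {\sf cons}
  with a test on the left and a list on the right. It represents a
  sequence of tests.
\item A root labeled {\sf switch} above a list is a \emph{device}.
\end{itemize}
The devices form a regular tree language over a finite alphabet.

Each device $t$ has a \emph{value} $\val(t)\in\{0,1\}$ and, for every
$a\in P$, a successor $F_a(t)$. For the device $t=(\beta,\chi,\mu)$, put
\[
  \val(t)=\chi(\beta),\qquad F_a(t)=(\mu(\beta,a),\chi,\mu).
\]
Now let $t$ have root {\sf switch}. A test in its list is \emph{active}
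if both of its devices have value $1$. Let $(e,\tau)$ be the label of
the first active test, or a fixed default label if no test is active.
Put $\val(t)=e$. If $\tau(a)=(b,c)$, then $F_a(t)$ is obtained by
applying $F_b$ to the left device and $F_c$ to the right device of
\emph{every} test in the list.

The graph of $F_a$ is regular. Indeed, $F_a$ changes only leaf labels.
An automaton reading $t\otimes t'$ guesses the value of each subdevice,
the label of the first active test in each sublist, and the element or
pair of elements of $P$ passed to each node. These guesses are uniquely
determined by conditions between a node and its children.

Let $\mcU_D$ be the graph on all devices in which distinct $t$ and $t'$
are adjacent if $t'=F_a(t)$ and $t=F_b(t')$ for some $a,b\in P$. It is
tree automatic and has degree at most $D+1$.

A \emph{navigation} on a graph $X$ is a map $(x,a)\mapsto x\cdot a$ such
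that $\{x\cdot a\mid a\in P\}=\{y\mid y\simeq x\}$ for all $x$. Every
graph of degree at most $D$ has one.

\begin{lemma}\label{L-device}
Let $X\in\mcP_D$ carry a navigation, and let $\chi:X\to\{0,1\}$ be any
map. There is an injective map $t$ from $X$ to the devices such that,
for all $x\in X$ and $a\in P$,
\[
  \val(t(x))=\chi(x)\qquad\text{and}\qquad F_a(t(x))=t(x\cdot a).
\]
\end{lemma}

\begin{proof}
We use induction on the definition of $\mcP_D$. If
$X\subseteq\{0,1\}$, put $t(x)=(x,\chi,\mu)$ with $\mu(x,a)=x\cdot a$,
extending $\chi$ and $\mu$ arbitrarily.

Now let $X\subseteq U\boxtimes V$ and write $x=(x_U,x_V)$. Choose
navigations on $U$ and $V$. For each $x\in X$ there is a table $\tau_x$
such that
\[
  x\cdot a=(x_U\cdot b,\;x_V\cdot c)\qquad
  \text{whenever }\tau_x(a)=(b,c).
\]
For each $y\in X$, apply the induction hypothesis to $U$ with the
indicator function of $y_U$, and to $V$ with the indicator function of
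$y_V$. Call the resulting maps $\ell_y$ and $r_y$.

Fix an order on $X$. Let $t(x)$ be the {\sf switch} whose list has one
test for each $y\in X$, in this order. The test for $y$ has the label
$(\chi(y),\tau_y)$ and the devices $\ell_y(x_U)$ and $r_y(x_V)$. It is
active if and only if $y=x$. Hence $t$ is injective and
$\val(t(x))=\chi(x)$.

If $\tau_x(a)=(b,c)$, then $F_a$ replaces the devices of the test for
$y$ by $\ell_y(x_U\cdot b)$ and $r_y(x_V\cdot c)$. The result is
$t(x\cdot a)$.\qed
\end{proof}

\begin{theorem}\label{T-main}
For a class $\mcC$ of finite graphs, the following are equivalent:
\begin{enumerate}[(1)]
\item All members of $\mcC$ embed into one tree automatic graph of
  bounded degree.
\item There is a tree automatic graph of bounded degree such that every
  member of $\mcC$ is isomorphic to a union of its connected components.
\item $\mcC$ has bounded product width.
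\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{T-tree}.
If $X\in\mcP_D$, take $t$ from Lemma~\ref{L-device}. The neighbors of
$t(x)$ in $\mcU_D$ are exactly the devices $t(y)$ with $y$ adjacent to
$x$. So $t$ is an isomorphism onto a union of components of
$\mcU_D$.\qed
\end{proof}

By Lemma~\ref{L-tww}(b), we obtain the following counterpart of
Theorem~\ref{T-string}.

\begin{corollary}
Every class of finite graphs of bounded degree and bounded twin-width
embeds into one tree automatic graph of bounded degree.
\end{corollary}

\section{Lower bounds}

\subsection{Graphs of large product width}

We use the graphs of Lubotzky, Phillips, and Sarnak~\cite{LPS}. There
are constants $\eta,\gamma>0$ and arbitrarily large connected
$6$-regular graphs $H$ with the following properties, where $n$ is the
number of vertices. The girth is at least $\gamma\log n$, and every set
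$S$ with $|S|\le n/2$ has at least $\eta|S|$ neighbors outside $S$.

Put $\kappa=1/\log(1+\eta)$. For $S\ne\emptyset$ and
$0<\varepsilon<1$, the neighborhood of $S$ of radius
\begin{equation}\label{E-radius}
  \lceil\kappa\log(n/|S|)\rceil+\lceil\kappa\log(1/\varepsilon)\rceil
\end{equation}
misses at most $\varepsilon n$ vertices. Indeed, the neighborhood grows
by a factor $1+\eta$ per step until it exceeds $n/2$. From then on, its
complement shrinks by this factor. In particular, $H$ has diameter
$O(\log n)$.

Fix a set $A$ of $m=\lfloor n/4\rfloor$ vertices. For an injection
$\pi:A\to V(H)\setminus A$, let $H_\pi$ be $H$ with the additional edges
$\{x,\pi(x)\}$. Its degree is at most $7$.

\begin{lemma}\label{L-count}
For every $D$ there is $\alpha>0$ such that, for large $n$, at most
$2^{O(n)}n^{m-\alpha n/8}$ injections $\pi$ satisfy $H_\pi\in\mcP_D$.
The implied constant depends only on $D$.
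\end{lemma}

\begin{proof}
Choose $0<\alpha\le1/2$ with $\kappa\alpha\log(D+1)\le1/5$, and put
$\varepsilon=\alpha/128$. Let $H_\pi\in\mcP_D$. We first find a morphism
on $H_\pi$ that has small fibers and takes few values on most vertices.

Unfold a derivation of $H_\pi$ into a binary tree. Each node $z$ carries
a graph $U_z$ of degree at most $D$. Composing embeddings and
projections gives morphisms $f_z:H_\pi\to U_z$ with three properties:
the map at the root is injective, the maps at the leaves take at most
two values, and at an inner node $f_z(x)$ is determined by $f_{z0}(x)$
and $f_{z1}(x)$.

Call $z$ \emph{fine} if all fibers of $f_z$ have at most $n^{1-\alpha}$
elements. For large $n$, the root is fine and the leaves are not. So
some fine node $z$ has two children that are not fine. Each child has a
fiber $S$ with $|S|>n^{1-\alpha}$. By (\ref{E-radius}), all but
$\varepsilon n$ vertices lie within distance
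$\rho=\kappa\alpha\log n+O(1)$ of $S$. On these vertices, the morphism
of the child takes at most $(D+1)^\rho=O(n^{1/5})$ values.

Put $f=f_z$. We have found a set $W$, missing at most $2\varepsilon n$
vertices, on which $f$ takes at most $\sqrt n$ values. All fibers of $f$
have at most $n^{1-\alpha}$ elements. Number the values in $f(W)$
consecutively, and describe $\pi$ by the following data.
\begin{enumerate}[(a)]
\item The set $W$ and the graph that $U_z$ induces on $f(W)$. This graph
  has at most $\sqrt n$ vertices and degree at most $D$, so there are
  $2^{O(n)}$ possibilities.
\item The restriction of $f$ to $W$. Traverse a fixed rooted spanning
  tree of $H$. A vertex of $W$ whose parent lies in $W$ has at most
  $D+1$ possible values. At most $12\varepsilon n+1$ other vertices lie
  in $W$. This gives at most $(D+1)^n\,n^{12\varepsilon n+1}$
  possibilities.
\item The set $A'=\{x\in A\mid x,\pi(x)\in W\}$, for which there are at
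  most $2^n$ possibilities. Since $\pi$ is injective,
  $|A'|\ge m-4\varepsilon n$.
\item The values of $\pi$. For $x\in A'$ we have
  $f(\pi(x))\simeq f(x)$, which leaves at most $(D+1)n^{1-\alpha}$
  choices. Every other $x\in A$ has at most $n$ choices. This gives at
  most $(D+1)^n\,n^{m-\alpha(m-4\varepsilon n)}$ possibilities.
\end{enumerate}
The product of these bounds is at most
$2^{O(n)}n^{m-\alpha n/4+16\varepsilon n}=2^{O(n)}n^{m-\alpha n/8}$.\qed
\end{proof}

\begin{proposition}\label{P-girth}
There are finite connected graphs $X_D\notin\mcP_D$, for $D\ge1$, whose
vertices have degree $6$ or $7$, whose girth tends to infinity, and for
which the ratio of diameter to girth is bounded.
\end{proposition}

\begin{proof}
Let $g=\lfloor\frac12\log_8n\rfloor$. Choose the values $\pi(x)$ one at
a time. Each time, take an unused vertex outside $A$ whose distance from
$x$ in the current graph exceeds $g$. A ball of radius $g$ has at most
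$8^g\le\sqrt n$ vertices, so for large $n$ there are at least $n/4$
choices in each step.

Thus at least $(n/4)^m$ injections give a graph of girth at least
$\min(g,\gamma\log n)$. All these graphs have diameter $O(\log n)$. For
fixed $D$ and large $n$, the number $(n/4)^m$ exceeds the bound in
Lemma~\ref{L-count}. Let $X_D$ be one of the remaining graphs, with $n$
increasing with $D$.\qed
\end{proof}

\begin{theorem}\label{T-cubic}
No tree automatic graph of bounded degree contains all finite cubic
graphs as subgraphs.
\end{theorem}

\begin{proof}
Replace each vertex of $X_D$ by a cycle with one vertex for each
incident edge. This gives a cubic graph together with a $7$-tame map
from $X_D$ to it. If all cubic graphs embedded into one tree automatic
graph of bounded degree, then so would all $X_D$, by Lemma~\ref{L-tame}.
This contradicts Theorem~\ref{T-tree}.\qed
\end{proof}

By Theorem~\ref{T-main}, product width is therefore unbounded on cubic
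graphs. Also, the disjoint union of all finite graphs of degree at most
$3$ is not tree automatic, although it has an obvious polynomial time
presentation. In contrast with the head of a Turing machine, a pointer
walking through an arbitrary cubic graph cannot be simulated by
automata, whatever encoding is chosen.

\subsection{Groups}

We need the following theorem of Osajda~\cite{Osa}. Consider a sequence
of finite connected graphs of uniformly bounded degree, with girth
tending to infinity and bounded ratio of diameter to girth. Then some
Cayley graph of a finitely generated group contains infinitely many of
them as isometrically embedded subgraphs.

\begin{theorem}\label{T-group}
There is a finitely generated group $G$ whose Cayley graph admits no
tame map into a tree automatic graph of bounded degree. In particular,
no finitely generated group into which $G$ embeds coarsely has a tree
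automatic Cayley graph.
\end{theorem}

\begin{proof}
Apply Osajda's theorem to the graphs from Proposition~\ref{P-girth}. The
resulting Cayley graph has infinite product width. Now use
Lemma~\ref{L-tame} and Theorem~\ref{T-tree}.\qed
\end{proof}

\subsection{Trees versus strings}

To separate the two kinds of automatic structures, we count solutions of
existential formulas. We verify binary counters by shifting them, as in
the lower bound proofs of~\cite{KL}.

\begin{theorem}\label{T-sep}
There is a tree automatic structure of bounded degree that is not
elementarily equivalent to any string automatic structure.
\end{theorem}

\begin{proof}
Let $\Sigma=\{0,1,\#,\Box\}$. The universe consists of all trees over
$\Sigma\times\Sigma\times\{0,1\}$ in which every node has zero or two
children. We call the three components \emph{tracks}. There are three
relations.
\begin{itemize}
\item $I(t)$ holds if tracks 1 and 2 of $t$ agree.
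\item $E(t,t')$ holds if $t'$ is obtained by shifting track 2 up one
  level. That is, $t$ and $t'$ have the same domain and the same tracks
  1 and 3. On track 2, every leaf of $t'$ carries $\Box$, and every
  inner node of $t'$ carries the symbol that both of its children carry
  in $t$.
\item $C(t)$ holds if, along every branch from the root to a leaf,
  tracks 1 and 2 spell words of the form
  \[
    \#u_1\cdots\#u_k\#u_{k+1}\qquad\text{and}\qquad
    \#v_1\cdots\#v_k\,\Box^{|u_{k+1}|+1}.
  \]
  Here $k\ge1$, all $u_i$ and $v_i$ are nonempty bit strings,
  $|v_i|=|u_i|$, and $v_i=u_i+1$ as binary numbers.
\end{itemize}
All three relations are regular. The relation $E$ is a partial function,
and $t'$ determines $t$ except for one symbol at the root. So the degree
is at most $5$.

For $n\ge1$, let $\psi_n(x_0)$ be the formula
\[
  \exists x_1\cdots\exists x_{n+1}\;\Bigl(I(x_0)\wedge
  \bigwedge_{i=0}^{n}E(x_i,x_{i+1})\wedge C(x_{n+1})\Bigr).
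\]
Suppose $t$ satisfies $\psi_n$, and let $w=\#u_1\cdots\#u_{k+1}$ be
track 1 along a branch. Then $\#v_1\cdots\#v_k$ is $w$ without its first
$n+1$ letters. Comparing lengths gives $|u_{k+1}|=n$, and counting the
symbols $\#$ gives $v_i=u_{i+1}$. So the $u_i$ are consecutive $n$-bit
numbers, and $|w|\le h$ for $h=(n+1)2^n$. Hence $\psi_n$ has finitely
many solutions.

Conversely, take the complete tree with $h$ levels in which every branch
lists all $n$-bit numbers on tracks 1 and 2. It satisfies $\psi_n$ for
every choice of track 3. So there are at least
$2^{2^{h-1}}\ge\exp(3,n)$ solutions.

In an elementarily equivalent structure, $\psi_n$ has the same finite
number of solutions. Suppose such a structure is string automatic. A
product construction followed by a projection gives a nondeterministic
automaton with $2^{O(n)}$ states for the set of solutions. Since this
set is finite, its words have length $2^{O(n)}$. So there are at most
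$\exp(2,O(n))$ solutions, which is a contradiction for large $n$.\qed
\end{proof}

\section{Bounded quantifier alternation depth}

A $\Sigma_n$-formula is a prenex formula with at most $n$ alternating
blocks of quantifiers, starting with an existential block. For a tuple
$\bar a$, let $S(r,\bar a)$ be the set of elements at distance at most
$r$ from some entry of $\bar a$. Let $N_r(\bar a)$ be the substructure
induced on this set, with the entries as constants. We write
$\bar a\approx_r\bar b$ if $N_r(\bar a)$ and $N_r(\bar b)$ are
isomorphic.

It is conjectured in~\cite{KL} that tuples with
$\bar a\approx_{d\cdot2^n}\bar b$ satisfy the same $\Sigma_n$-formulas
of quantifier depth $d$. This is false. In the structure
$(\mathbb Z,\mathrm{succ},\{0\})$, consider the statement ``there are
$z_0=0,z_1,\dots,z_k=x$ such that, for all $u,v$ with
$(u,v)=(z_i,z_{i+1})$ for some $i$, a directed path $w_0,\dots,w_k$
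leads from $u$ to $v$.'' It is a $\Sigma_3$-formula of depth $2k+4$, and
it defines $k^2$. But $k^2\approx_{k^2-1}k^2+1$, and
$k^2-1\ge8(2k+4)$ for $k\ge18$.

A radius that is polynomial for fixed $n$ does suffice. The proof below
treats a whole block of quantifiers in one step. It adapts the
cancellation argument that derives Gaifman locality from Hanf
locality~\cite{HLN}. See~\cite{KeL} for related work on locality radii.

\begin{lemma}\label{L-block}
Let $\mcA$ be a locally finite structure and let $\ell,r\ge1$. Suppose
$|\bar a|+|\bar c|\le\ell$ and $\bar a\approx_{108\ell^3r}\bar b$. Then
there is a tuple $\bar d$ with $\bar a\bar c\approx_r\bar b\bar d$.
\end{lemma}

\begin{proof}
Let $h$ be an isomorphism that witnesses the assumption, and put
$s=3\ell r$. Split $\bar a\bar c$ into \emph{clusters} according to the
connected components of $N_r(\bar a\bar c)$. A \emph{copy} of a cluster
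$\bar u$ is a tuple $\bar u'\approx_r\bar u$. Since $N_r(\bar u')$ is
connected, any two points of $S(r,\bar u')$ are at distance at most $s$.

A cluster is \emph{anchored} if it contains an entry of $\bar a$. Any
other cluster is \emph{frequent} if it has $\ell$ copies at pairwise
distance greater than $3s$, and \emph{rare} otherwise. Let $Z$ be the
set of all entries of all copies of rare clusters. Taking a maximal
family of distant copies for each rare cluster shows that $Z$ is covered
by $\ell^2$ balls of radius $5s$. In particular, $Z$ is finite.

The distances from $\bar a$ that occur in one such ball meet at most
five of the intervals $(3sj,3s(j+1)]$. The same holds for the distances
from $\bar b$. Hence there is $\rho=3sj$ with $1\le j\le10\ell^2+1$ such
that no element of $Z$ has its distance from $\bar a$ or from $\bar b$
in $(\rho,\rho+3s]$. Note that $\rho+3s\le108\ell^3r$.

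Put $Z_a=Z\cap S(\rho,\bar a)$ and $Z_b=Z\cap S(\rho,\bar b)$. The map
$h$ sends every copy that meets $Z_a$ to a copy, and $h^{-1}$ does the
same for $Z_b$. Hence $h(Z_a)=Z_b$. For a finite set $B$, let $M(B)$ be
the substructure on $S(r,B)$ with $B$ marked. By the choice of $\rho$,
\[
  M(Z_a)\sqcup M(Z\setminus Z_a)=M(Z)=M(Z_b)\sqcup M(Z\setminus Z_b).
\]
Moreover, $h$ maps $M(Z_a)$ isomorphically onto $M(Z_b)$. Finite
structures can be cancelled from disjoint unions, so there is an
isomorphism $g:M(Z\setminus Z_a)\to M(Z\setminus Z_b)$.

Map the anchored clusters and the rare clusters inside $Z_a$ by $h$. Map
the remaining rare clusters by $g$. The two groups are at distance
greater than $3s$ both before and after this mapping. So the
$r$-neighborhood of their union is preserved.

Finally, place the frequent clusters one at a time. Each entry already
placed is within distance $2r+1$ of at most one of the $\ell$ distant
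copies. Fewer than $\ell$ entries have been placed, so one of these
copies is at distance greater than $2r+1$ from all of them. Use that
copy.\qed
\end{proof}

By induction on $n$, a prenex formula with $n$ blocks and at most $\ell$
variables cannot distinguish tuples with
$\bar a\approx_{(108\ell^3)^n}\bar b$.

\begin{theorem}\label{T-sigma}
Let $n\ge2$. The $\Sigma_n$-theory of a string automatic structure of
bounded degree belongs to {\sf EXPSPACE}. That of a tree automatic
structure of bounded degree belongs to {\sf 2EXPTIME}. In both cases,
some such structure has a $\Sigma_n$-theory that is complete for the
class.
\end{theorem}

\begin{proof}
Hardness holds already for $n=2$, see~\cite{KL}. For the upper bounds,
we run the evaluation by neighborhoods from~\cite{KL} with smaller
radii.

Fix a structure $\mcA$ of degree $\delta$, and let
$Q_1\bar x_1\cdots Q_n\bar x_n\,\psi$ be a sentence of length $\ell$.
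Put $R_j=(108\ell^3)^{n-j}$. All neighborhoods considered below have at
most $N=\ell(\delta+1)^{R_0}$ elements, and $N=2^{\ell^{O(1)}}$ because
$n$ is fixed.

By Lemma~\ref{L-block}, the truth of
$Q_{j+1}\bar x_{j+1}\cdots Q_n\bar x_n\,\psi$ at
$\bar a_1\cdots\bar a_j$ depends only on the isomorphism type $\theta$
of $N_{R_j}(\bar a_1\cdots\bar a_j)$. For $j=n$, it can be read off from
$\theta$. For $j<n$, enumerate all types $\theta'$ of neighborhoods
$N_{R_j}(\bar a_1\cdots\bar a_{j+1})$ that occur in $\mcA$ and restrict
to $\theta$ on the first $j$ tuples. Evaluate the remaining formula
recursively on the restriction of $\theta'$ to radius $R_{j+1}$. Then
take the disjunction or conjunction of the results, according to
$Q_{j+1}$.

It remains to test whether a candidate $\theta'$, all of whose elements
are within distance $R_j$ of its constants, occurs in $\mcA$. This holds
if and only if $\theta'$ is isomorphic to an induced substructure of
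$\mcA$ by a map that preserves the degree of every element at distance
less than $R_j$ from the constants. The finitely many degree predicates
are first-order definable, and hence regular.

The condition is therefore an existentially quantified conjunction of
$N^{O(1)}$ literals over a fixed automatic structure. It amounts to the
nonemptiness of a product automaton with $2^{N^{O(1)}}$ states. This can
be tested in space $N^{O(1)}$ for strings and in time $2^{N^{O(1)}}$ for
trees. There are $2^{N^{O(1)}}$ candidates and the recursion has depth
$n$, so the whole procedure obeys the same bounds.\qed
\end{proof}

\section{Open problems}

We do not know whether bounded product width implies bounded twin-width.
If it does, Theorem~\ref{T-main} becomes a characterization of
twin-width by automata. If it does not, some $\mcU_D$ is a tree
automatic graph of bounded degree that embeds into no string automatic
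graph of bounded degree. It is also open whether every class of bounded
degree and bounded twin-width embeds into a string automatic graph of
bounded degree. The construction of $\mcU_D$ nests tests to an unbounded
depth, and we see no way to do this in a string.

The group in Theorem~\ref{T-group} comes from a counting argument. It
would be interesting to find a group with a linear time word problem
that is not Cayley automatic.

Finally, Theorem~\ref{T-sigma} concerns a fixed structure. We have not
addressed the uniform version conjectured in~\cite{KL}, where the
presentation is part of the input.

\end{document}
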